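\documentclass[aps,prd,onecolumn,amssymb,amsmath,eqsecnum,nofootinbib]{revtex4}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Horizon Modes of Plunging Orbits \\
- Where They Cancel and Where They Survive -}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mino and Brink predicted that a particle plunging into a Kerr black hole radiates at the frequencies $\omega_n=m\Omega_H-in\kappa$, fixed by the angular velocity and surface gravity of the horizon. Recent work has concluded that all of these horizon modes cancel. The cancellation needs a certain determinant to be nonzero, and here we decide when it is, with no near-horizon or low-frequency truncation.

For a rotating subextremal hole and $m\neq0$ we prove that the determinant never vanishes, so the cancellation has no exceptions. For $m=0$ the cancellation fails, for every multipole $\ell$, on a countable set of spins that is dense in $0<a<M$. At these spins a generic geodesic plunge excites a horizon mode, whose amplitude depends only on the position and velocity with which the particle crosses the horizon. For a Schwarzschild hole exactly one of the frequencies survives in each multipole, the algebraically special one with $n=(\ell-1)\ell(\ell+1)(\ell+2)/3$. It appears even in the odd-parity waveform, whose Green function has no pole there, and we give its amplitude in closed form.
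\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Gravitational wave detectors now resolve the last moments of a black hole merger well enough to ask which part of the spacetime the signal comes from. The quasi-normal modes (QNMs) that dominate the ringdown are usually associated with the light ring. A component tied to the horizon itself would carry different information, and evidence for one has been reported in GW250114 \cite{Oshita,Lu}.

The question can be posed sharply for a small body falling into a Kerr black hole. Mino and Brink \cite{MB} expanded the orbit near the horizon and found that the source integral of the Teukolsky equation has poles at
\begin{equation}
\omega_n=m\Omega_H-in\kappa\,,\qquad n=1,2,\dots\,, \label{eq:wn}
\end{equation}
where $\Omega_H$ is the angular velocity of the horizon and $\kappa$ its surface gravity. These are called horizon modes. The redshift terms of Ref.~\cite{DeAmicis} have the same frequencies.

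Later work has removed these modes one after another. Zimmerman and Chen \cite{ZC} corrected the amplitude of the $n=1$ mode and found it to be zero. Kuntz and Della Rocca \cite{KD} argued that all of them vanish in Schwarzschild. Kubota \emph{et al.} \cite{Kubota} and Weller \emph{et al.} \cite{Weller} found the same cancellation in Kerr, and Della Rocca and Kuntz \cite{DK} extended it to all orders of the near-horizon expansion. In these Kerr analyses the source pole with $n\geq3$ is divided out by a pole of the incident amplitude, which is taken to be present at every such $\omega_n$. A note in Ref.~\cite{Kubota} points out that an exception arises if a QNM coincides with $\omega_n$ (see also \cite{KM}). To our knowledge, the exceptions have not been classified, and it has not been shown that a plunging particle excites them.

The ingredients for studying them are known from other settings. In holography, the absence of such a pole is called pole skipping and is detected by a near-horizon determinant \cite{BDV}. In de Sitter space, Hintz and Xie \cite{HX} found modes that are excited only by data reaching the horizon. Maassen van den Brink \cite{MvdB} showed that the pole is absent for the Regge-Wheeler equation at the algebraically special frequency \cite{Chandra}. Cook and Zalutskiy \cite{CZ} computed axisymmetric polynomial solutions at discrete Kerr spins, many of which are neither QNMs nor total transmission modes. The exceptional solutions met below are of these two known kinds.

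In this paper we locate the exceptions and compute what a plunge radiates at them. The orbit is described in Sec.~\ref{sec:geo}. In Sec.~\ref{sec:mp} we derive a necessary and sufficient condition for a horizon mode, together with an exact amplitude. Applying it in Secs.~\ref{sec:kerr} and \ref{sec:schw} gives three results.
\begin{enumerate}
\item For $0<a<M$ and $m\neq0$ there is no horizon mode, for any $\ell$, $n$ or orbit. This proves the assumption on which the cancellation rests, including for the observationally important $\ell=m=2$ harmonic.
\item For $m=0$, each $\ell\geq2$ and each $n\geq\ell+2$, there are at least $n-\ell-1$ spins at which a generic geodesic plunge has a horizon mode at $\omega_n$. For each $\ell$, the exceptional spins of all orders $n$ form a countable dense subset of $0<a<M$.
\item For $a=0$ the waveform has no pole at $\omega_n$ unless $n=(\ell-1)\ell(\ell+1)(\ell+2)/3$. At this $n$ a generic plunge has an odd-parity horizon mode, with the amplitude (\ref{eq:Aodd}).
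\end{enumerate}
The last two results are counterexamples to the unqualified statement that horizon modes vanish. Their physical scope is discussed in Sec.~\ref{sec:con}. The longer calculations are collected in three appendices.

We use units with $G=c=1$ and signature $(-+++)$, and assume $0\leq a<M$.

\section{Description of the orbit at the horizon} \label{sec:geo}

Let $r_\pm=M\pm\sqrt{M^2-a^2}$, and define
\begin{equation}
x=r-r_+\,,\quad d=r_+-r_-\,,\quad \Delta=x(x+d)\,,\quad
\Omega_H=\frac{a}{2Mr_+}\,,\quad \kappa=\frac{d}{4Mr_+}\,.
\end{equation}
We also use $\rho=(r-ia\cos\theta)^{-1}$, $\bar\rho=(r+ia\cos\theta)^{-1}$ and $\Sigma=(\rho\bar\rho)^{-1}$. The retarded time is $u=t-r^*$. The ingoing coordinates are $v=t+r^*$ and $\tilde\phi=\phi+r^\sharp$, with
\begin{equation}
r^*=r+\frac{2Mr_+}{d}\ln\frac{x}{2M}-\frac{2Mr_-}{d}\ln\frac{x+d}{2M}\,,\qquad
r^\sharp=\frac ad\ln\frac{x}{x+d}\,.
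\end{equation}

A particle of mass $\mu$ follows a timelike geodesic with four-velocity $U$, specific energy $E$ and specific angular momentum $L_z$. It crosses the future horizon at $(v_0,\theta_0,\tilde\phi_0)$, with $0<\theta_0<\pi$. We call this point and the value of $U$ there the \emph{crossing data}. At the crossing,
\begin{equation}
\dot r=-2Mr_+(E-\Omega_HL_z)/\Sigma<0\,.
\end{equation}
The metric is analytic in ingoing coordinates. Hence $v$, $\theta$, $\tilde\phi$ and $U$ are analytic functions of $x$ in a disc around $x=0$, and they depend analytically on the crossing data.

The orbit enters the Teukolsky source through two projections on the Kinnersley tetrad. In ingoing coordinates they are
\begin{equation}
\frac{U_n}{\Delta}=-\frac{U_r}{2\Sigma}\,,\qquad
U_{\bar m}=\frac{\rho\,w}{\sqrt2}\,,\qquad
w=U_\theta+i\Big(aE\sin\theta-\frac{L_z}{\sin\theta}\Big)\,. \label{eq:proj}
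\end{equation}
Both $U_n/\Delta$ and $U_{\bar m}$ are analytic at $x=0$.

As in Ref.~\cite{MB}, we start the source at a finite time. Any earlier part of the orbit can be added without affecting the results, provided its source integral converges uniformly near $\omega_n$.

\section{Radiation from the end of the plunge} \label{sec:mp}

At infinity the Weyl scalar takes the form \cite{Teuk,ST}
\begin{equation}
r\Psi_4\to\sum_{\ell m}\int d\omega\,e^{-i\omega u+im\phi}S(\theta)Z(\omega)\,,\qquad
Z=\mathcal N\mu\,\frac{I}{W}\,. \label{eq:Z}
\end{equation}
Here $S$ is the spheroidal harmonic of spin weight $-2$, with eigenvalue $\lambda$ and $\int S^2\sin\theta\,d\theta=1$. The nonzero number $\mathcal N$ depends only on conventions. We now describe the Wronskian $W$ and the source integral $I$.

Set $K=(r^2+a^2)\omega-am$ and
\begin{equation}
p=2i\omega\,,\qquad \nu=\frac{i(\omega-m\Omega_H)}{\kappa}\,,\qquad
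\Theta=2i(\omega r^*-mr^\sharp)=pr+\nu\ln\frac{x}{2M}+(2Mp-\nu)\ln\frac{x+d}{2M}\,.
\end{equation}
The frequency $\omega_n$ corresponds to $\nu=n$. With $R=e^{\Theta/2}\Phi$, the homogeneous radial equation (\ref{eq:teuk}) becomes
\begin{equation}
\mathcal R\Phi\equiv\Delta\Phi''+(2iK-\Delta')\Phi'-3pr\Phi=\lambda\Phi\,. \label{eq:rad}
\end{equation}
Since $2iK=px^2+2pr_+x+\nu d$, this operator acts on powers of $x$ as
\begin{equation}
\mathcal Rx^k=p(k-3)x^{k+1}+D(k)x^k+d\,k(k+\nu-2)x^{k-1}\,,\qquad
D(k)=k(k-3)+pr_+(2k-3)\,. \label{eq:act}
\end{equation}
The solution that is ingoing at the horizon is $\Phi^{in}=\sum_{q\geq0}A_qx^{2-\nu+q}$, where $A_0=1$, $A_{-1}=0$ and
\begin{equation}
d\,q(2-\nu+q)A_q=[\lambda-D(1-\nu+q)]A_{q-1}-p(q-\nu-3)A_{q-2}\,. \label{eq:rec}
\end{equation}
The solution that is outgoing at infinity obeys $\Phi^{up}\sim r^3$ for $|\arg(-pr)|<3\pi/2$, where $\arg(-p)=0$ on the positive imaginary $\omega$ axis. Then
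\begin{equation}
W=\Delta^{-1}e^{\Theta}\big(\Phi^{in}\partial_r\Phi^{up}-\Phi^{up}\partial_r\Phi^{in}\big)\,,\qquad
I=\int d\tau\,e^{i\omega v-im\tilde\phi}\,\mathcal H[\Phi^{in}]\,. \label{eq:WI}
\end{equation}
The expression $\mathcal H[\Phi]$ is given in Eq.~(\ref{eq:H}). It is a linear combination of $\Phi$, $\Phi'$ and $\Phi''$ whose coefficients are analytic along the orbit at $x=0$. The integral converges for $\re\nu<1$ and is defined elsewhere by continuation. If $am=0$, then $\omega_n$ lies on the branch cut of $\Phi^{up}$, and our statements apply to the continuations from both sides.

Up to nonvanishing factors, the Green function between two exterior points is $G=\Phi^{in}(r_<)\Phi^{up}(r_>)/W$. Its poles are the QNMs. We say that the waveform has a \emph{horizon mode} at $\omega_n$ if $Z$ has a pole there of higher order than $G$. In particular, any pole of $Z$ at an $\omega_n$ that is not a QNM frequency is a horizon mode.\footnote{We take $\lambda$ and $S$ to be analytic near $\omega_n$. This always holds for $am=0$, by App.~\ref{app:ang}. For $am\neq0$ several harmonics might merge at $\omega_n$. One then treats $\lambda$ as an independent variable and writes their sum as a contour integral of the angular resolvent. The conclusion of Sec.~\ref{sec:mne0}, that there is no pole unless $\omega_n$ is a QNM frequency, is unchanged.}

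Fix $n$ and put $\delta=n-\nu$. For $n=1,2$ all the $A_q$ are analytic at $\delta=0$. For $n\geq3$ the left side of Eq.~(\ref{eq:rec}) degenerates at $q=n-2$, so the $A_q$ with $q\geq n-2$ can have simple poles. The product $\delta\,\Phi^{in}$ is analytic, and
\begin{equation}
\lim_{\delta\to0}\delta\,\Phi^{in}
=\frac{(-1)^{n-3}\det(\lambda-J_n)}{d^{\,n-2}(n-2)!\,(n-3)!}\,\Phi^{reg}\,. \label{eq:pole}
\end{equation}
Here $\Phi^{reg}$ is the solution that is analytic at $x=0$ and equal to $1$ there. The determinant arises because Eq.~(\ref{eq:rec}), with its denominators cleared, is the recurrence for the principal minors of a tridiagonal matrix. That matrix represents $\mathcal R$ on the polar parts $x^{-j}$, $j=1,\dots,n-2$. In symmetric form it is
\begin{equation}
(J_n)_{jj}=j(j+3)-pr_+(2j+3)\,,\qquad
(J_n)_{j,j+1}=(J_n)_{j+1,j}=\sqrt p\,\beta_j\,,\qquad
\beta_j^2=d\,j(j+4)(n-2-j)\,. \label{eq:J}
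\end{equation}

We turn to the source. Near the horizon, the term $A_qx^k$ of $\Phi^{in}$ contributes to $I$ an integral
\begin{equation}
A_q\int_0dx\,\big[k(k-1)f_2\,x^{k-2}+kf_1\,x^{k-1}+f_0\,x^k\big]\,,\qquad k=\delta+q-(n-2)\,,
\end{equation}
with the $f_i$ analytic in $x$ and $\omega$. If $q<n-2$, then $A_q$ is analytic and the integral has at most a simple pole. If $q\geq n-2$, the only divergent integrals occur for $k=\delta$ and $k=1+\delta$, and each is multiplied by $\delta$. These terms are therefore no more singular than $A_q$, and the rest of the series gives a convergent integral. Thus $I$ is analytic for $n=1,2$ and has at most a simple pole for $n\geq3$.

It follows that there is no horizon mode for $n=1,2$. If $n\geq3$ and $\det(\lambda-J_n)\neq0$, then $\delta\,I$, $\delta\,W$ and $\delta\,\Phi^{in}$ are analytic, and the last is a nonzero solution at $\delta=0$. Hence $Z$ is no more singular than $G$. This is the cancellation of Refs.~\cite{Kubota,DK}.

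If the determinant vanishes, then $\Phi^{in}$ and $W$ are themselves analytic, and nothing is left to cancel the source pole. The integrand of $I$ is $x^{-\nu}$ times an analytic function. Only the term $x^{\delta-1}$ produces a pole, so
\begin{equation}
I=\frac{Q}{n-\nu}+\text{analytic}\,,\qquad
Q=\Res_{r=r_+}\frac{e^{i\omega_nv-im\tilde\phi}\,\mathcal H[\Phi^{in}]}{-\dot r}\,. \label{eq:Q}
\end{equation}
The residue is taken along the orbit. We have shown that
\begin{equation}
\text{there is a horizon mode at }\omega_n
\iff n\geq3\,,\quad \det(\lambda-J_n)=0\,,\quad Q\neq0\,. \label{eq:crit}
\end{equation}
Three comments make this criterion more concrete.

Firstly, $Q$ involves only finitely many Taylor coefficients of the orbit at the horizon. It is therefore a function of the crossing data alone. The amplitude of a QNM, by contrast, is an integral over the whole orbit.

Secondly, $W$ is elementary when the determinant vanishes. By Eq.~(\ref{eq:act}), at $\nu=n$ the operator $\mathcal R$ preserves the span of $x^{2-n},\dots,x^3$, and also its subspace of cubic polynomials. Its matrix is block triangular, with blocks $J_n$ and a $4\times4$ matrix $J_c$ acting on the cubics. It therefore has an eigenvector $\sum_kh_kx^k$ with eigenvalue $\lambda$. The highest power must be $x^3$, since $p(k-3)\neq0$ for $k<3$. With $h_3=1$, this Laurent polynomial is $\Phi^{up}$ on both sides of the cut. Comparing coefficients gives $\Phi^{up}=h_{2-n}\Phi^{in}+(h_0-h_{2-n}A_{n-2})\Phi^{reg}$. Evaluating $W$ as $x\to0$, we find
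\begin{equation}
W(\omega_n)=\frac{(n-2)\,e^{pr_+}}{d\,(2M)^n}\Big(\frac{d}{2M}\Big)^{2Mp-n}\big(h_0-h_{2-n}A_{n-2}\big)\,, \label{eq:Wn}
\end{equation}
where $A_{n-2}$ is the limit of the solution of Eq.~(\ref{eq:rec}) as $\omega\to\omega_n$.

Thirdly, if $W(\omega_n)\neq0$, the pole is simple and has the same residue on both sides of the cut. The jump of $Z$ across the cut is then regular at $\omega_n$. Moving the contour of Eq.~(\ref{eq:Z}) past this point produces, in addition to the cut integral, the term
\begin{equation}
r\Psi_4\supset 2\pi\kappa\,\mathcal N\mu\,\frac{Q}{W(\omega_n)}\,S(\theta)\,e^{-i\omega_nu+im\phi}\,. \label{eq:mode}
\end{equation}
This is the exact replacement for the waveform of Ref.~\cite{MB}. Other values of $\ell$ cannot cancel it, because different harmonics are orthogonal under $\int S_\ell S_{\ell'}\sin\theta\,d\theta$.

\section{Rotating black holes} \label{sec:kerr}

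The criterion (\ref{eq:crit}) asks whether an angular eigenvalue can equal an eigenvalue of $J_n$. We compare the two using a result of App.~\ref{app:ang}. For $m\geq0$, every angular eigenvalue $\lambda$ is also an eigenvalue of
\begin{equation}
H=-\partial_\xi(1-\xi^2)\partial_\xi+4\frac{1-\xi}{1+\xi}+2+c^2(1-\xi^2)-2mc(1+\xi)\,,\qquad c=a\omega\,, \label{eq:Hang}
\end{equation}
on $-1<\xi<1$, with an eigenfunction equal to $(1+\xi)^2$ times an entire function.

\subsection{Non-axisymmetric modes} \label{sec:mne0}

Let $a>0$. By the symmetry $(m,\omega,\lambda)\to(-m,-\bar\omega,\bar\lambda)$ it is enough to take $m>0$. At $\omega_n$ we have $\im c=-an\kappa<0$ and $\re c=mr_-/2M<m/2$. The part of $H$ that is independent of $c$ is symmetric. Taking the expectation value in a normalized eigenfunction therefore gives
\begin{equation}
\im\lambda=2\,\im c\,\big\langle(1+\xi)\,[(1-\xi)\re c-m]\big\rangle>0\,. \label{eq:imang}
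\end{equation}

Now let $\Lambda$ be an eigenvalue of $J_n$ with unit eigenvector $\zeta$, and let brackets denote averages with the weights $|\zeta_j|^2$. Then
\begin{equation}
\Lambda=\langle j(j+3)\rangle-pr_+\langle2j+3\rangle+\sqrt p\,B\,,\qquad
B=2\sum_j\beta_j\,\re(\bar\zeta_j\zeta_{j+1})\,.
\end{equation}
Since $\beta_j\leq\sqrt{nd}\,(j+2)$, we have $|B|\leq\langle\beta_j+\beta_{j-1}\rangle\leq\sqrt{nd}\,\langle2j+3\rangle$. Also $p=2n\kappa+2im\Omega_H$, so $\im\sqrt p>0$ and $\re\sqrt p\geq\sqrt{2n\kappa}=\sqrt{nd/2Mr_+}$. Hence
\begin{equation}
\im\Lambda=\im\sqrt p\,\big[B-2r_+\re\sqrt p\,\langle2j+3\rangle\big]
\leq\im\sqrt p\,\sqrt{nd}\,\langle2j+3\rangle\Big(1-\sqrt{2r_+/M}\Big)<0\,. \label{eq:imrad}
\end{equation}

The two spectra lie in opposite half-planes, so $\det(\lambda-J_n)\neq0$. There is no horizon mode with $m\neq0$ at any spin $0<a<M$. The waveform can have a pole at $\omega_n$ only if an ordinary QNM happens to lie there.

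\subsection{Axisymmetric modes} \label{sec:m0}

For $m=0$ we parametrize the spin by $\sigma=\sqrt{1-a^2/M^2}$. At $\omega_n$,
\begin{equation}
pr_+=n\sigma\,,\qquad pd=\frac{2n\sigma^2}{1+\sigma}\,,\qquad
c^2=-\frac{n^2\sigma^2(1-\sigma)}{4(1+\sigma)}\,. \label{eq:par}
\end{equation}
Both spectra are now real. For $\sigma>0$, $J_n$ is a real symmetric tridiagonal matrix with nonzero off-diagonal entries, so its eigenvalues are simple. The operator $H$ is of self-adjoint Sturm-Liouville type. Its eigenvalues $\lambda_2<\lambda_3<\cdots$ are analytic in $c^2$, decrease with $|c|$, and satisfy
\begin{equation}
(\ell-1)(\ell+2)-|c|^2\leq\lambda_\ell\leq(\ell-1)(\ell+2)\,. \label{eq:bounds}
\end{equation}

We compare them at the two ends of the spin range. At $\sigma=1$, $J_n$ is similar to the matrix with the same diagonal and with off-diagonal entries $n(j-1)$ and $(n-2-j)(j+4)$ to the left and right in row $j$. These entries are nonnegative, and row $j$ sums to $-3j-8$. By Gershgorin's theorem, every eigenvalue obeys
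\begin{equation}
\Lambda\leq-11\qquad(a=0)\,, \label{eq:gersh}
\end{equation}
and so lies below $\lambda_\ell$. At $\sigma=0$, the eigenvalues of $J_n$ are $j(j+3)$, while $\lambda_\ell=(\ell-1)(\ell+2)$. Those with $\ell\leq j\leq n-2$ lie above $\lambda_\ell$.

For $n\geq\ell+2$, each of the largest $n-\ell-1$ eigenvalues must therefore cross $\lambda_\ell$ in $0<\sigma<1$. They do so at different spins, since they are simple. For given $\ell$ and $n$ there are only finitely many crossings, because the determinant is analytic on $0\leq\sigma\leq1$ and nonzero at $\sigma=1$.

To see how the crossings are distributed, let $C_n(\sigma)$ be the number of eigenvalues of $J_n$ above $\lambda_\ell$. App.~\ref{app:count} shows that, for fixed $\ell$ and $0<\sigma<1$,
\begin{equation}
\lim_{n\to\infty}C_n(\sigma)/n=F(\sigma)\,, \label{eq:F}
\end{equation}
where $F$ is not constant on any interval. Any interval thus contains points $\sigma_1,\sigma_2$ with $F(\sigma_1)\neq F(\sigma_2)$. The count changes by at most one at each crossing, so at least $n|F(\sigma_1)-F(\sigma_2)|-o(n)$ crossings lie between them. The exceptional spins are therefore dense, for each $\ell$ separately.

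The last condition in Eq.~(\ref{eq:crit}) is that the source does not vanish. App.~\ref{app:Q} shows that at every exceptional spin $Q\neq0$ for all crossing data outside a closed set of measure zero. A generic plunge then has a horizon mode.

The simplest example is $\ell=2$, $n=4$. The larger eigenvalue of $J_4$ is
\begin{equation}
\Lambda(\sigma)=7-24\sigma+\sqrt{(3-4\sigma)^2+\frac{40\sigma^2}{1+\sigma}}\,.
\end{equation}
At $\sigma=0.22$ we have $\Lambda>4.18>\lambda_2$. At $\sigma=0.24$ we have $\Lambda<3.70$, while Eq.~(\ref{eq:bounds}) gives $\lambda_2>3.85$. There is therefore an exceptional spin with
\begin{equation}
0.970<a/M<0.976\,,\qquad 0.36<4\kappa M<0.39\,. \label{eq:ex}
\end{equation}
App.~\ref{app:W} shows that $W(\omega_4)\neq0$ there. At this spin the Green function is regular at $\omega_4$, and yet the waveform contains the term (\ref{eq:mode}), proportional to $e^{-4\kappa u}$.

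\section{Non-rotating black holes} \label{sec:schw}

We now set $a=0$ and $2M=1$. Then $\kappa=1/2$, $\nu=p$ and $\lambda=(\ell-1)(\ell+2)$ for every $m$. Define the even integer
\begin{equation}
N=\frac{\lambda(\lambda+2)}{3}=\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{3}\,.
\end{equation}
The frequency $\omega_N$ is the algebraically special frequency \cite{Chandra}.

We first exclude all $n\neq N$. By Eq.~(\ref{eq:gersh}), $Z$ can have a pole at $\omega_n$ only if $G$ does. In that case $\Phi^{up}$ is proportional to a real solution that is analytic at $r=1$. This solution is $\Phi^{reg}$ for $n\geq3$ and $\Phi^{in}$ for $n=1,2$. Such a mode must be a polynomial, as was observed in Ref.~\cite{CZ}; we include the short argument.

The values of $\Phi^{up}$ on the two sides of the cut are complex conjugates for $r>1$, so in this case they coincide. Continuing one through the upper half $r$-plane and the other through the lower, we reach the negative axis with the behavior $r^3$ in both cases. Only one solution behaves in this way there, since the others grow like $e^{-pr}$. Thus $\Phi^{up}$ is single valued and is $O(r^3)$ in every direction. Its exponents at $r=0$ are $0$ and $2$, so it is bounded there and hence entire. It is therefore a cubic. From Eq.~(\ref{eq:act}),
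\begin{equation}
\det(\lambda-J_c)=\lambda^2(\lambda+2)^2-9n^2\,,
\end{equation}
and a cubic solution exists only for $n=N$.

At $n=N$ the Teukolsky Green function, which describes both parities, does have a pole. It corresponds to the even-parity QNM of Ref.~\cite{MvdB}, whose contribution to plunge waveforms is included in Ref.~\cite{Kuntz}. The odd-parity Green function has no pole there \cite{MvdB}. We now show that the odd-parity waveform has one nevertheless.

In the conventions of Ref.~\cite{MP}, with $f=1-1/r$ and $\epsilon_{tr}=1$, the odd-parity master function obeys
\begin{equation}
\Big[\Box-\frac{\lambda+2}{r^2}+\frac3{r^3}\Big]\Psi=-\frac{2r}{\lambda}\epsilon^{ab}\nabla_aP_b\,,\qquad
P^a=\frac{16\pi r^2}{\lambda+2}\int T^{aB}\bar X_B\,d\Omega\,. \label{eq:RW}
\end{equation}
Here $\Box$ acts on the $(t,r)$ plane and $X_B$ is the odd vector harmonic. At infinity, $\Psi$ is a constant multiple of the odd-parity multipole of $r(h_+-ih_\times)$. Writing a homogeneous radial solution as $\psi=e^{-i\omega r^*}\chi$ gives
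\begin{equation}
\mathcal M\chi\equiv r(r-1)\chi''+(1-\nu r^2)\chi'-\Big(\lambda+2-\frac3r\Big)\chi=0\,.
\end{equation}
The exponents at $r=1$ are $0$ and $\nu$. We normalize the ingoing solution by $\chi^{in}(1)=1$, and the outgoing one by $\psi^{up}\sim e^{i\omega r^*}$. Direct substitution shows that
\begin{equation}
\mathcal M\chi_0=3(\nu-N)\,,\qquad \chi_0=\lambda+3/r\,. \label{eq:chi0}
\end{equation}
At $\nu=N$, $\chi_0$ is Chandrasekhar's solution. It has exponent $0$ and no logarithm, so $\chi^{in}$ has no pole at $\nu=N$. There it equals $\chi_0/(\lambda+3)$ plus a multiple of the solution with exponent $N$.

The Wronskian $W_\ell=\psi^{in}\partial_{r^*}\psi^{up}-\psi^{up}\partial_{r^*}\psi^{in}$ at this frequency was evaluated in Ref.~\cite{MvdB}. App.~\ref{app:W} rederives it in our normalization:
\begin{equation}
W_\ell=N\,\frac{2\lambda^2(\lambda+3)-9(2\lambda+3+3\vartheta)}{2\lambda(\lambda+3)^2}>0\,,\qquad
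\vartheta=\sum_{k=0}^{N-1}\frac{(N-1)!}{(N-1-k)!\,N^k}\,. \label{eq:Wl}
\end{equation}
For $\ell=2$ this gives $W_2=700009/917504$.

Write $\Psi\to\int(d\omega/2\pi)\,e^{-i\omega u}\mathcal Z$ at infinity. Integrating the source of Eq.~(\ref{eq:RW}) by parts gives an integral along the orbit,
\begin{equation}
\mathcal Z=-\frac{32\pi\mu}{3N\,W_\ell(\omega)}\int U^B\bar X_B\,{\star d}\big(r\chi^{in}e^{\nu u/2}\big)\,,\qquad
\star du=-du\,,\quad\star dv=dv\,.
\end{equation}
Near the horizon the integrand is $x^{-\nu-1}dx$ times an analytic function, and $x$ decreases to zero. The singular part of the integral is therefore $(\nu-N)^{-1}$ times the residue of the integrand at $\nu=N$. The solution with exponent $N$ does not contribute to this residue, because its product with $e^{Nu/2}$ is analytic in $v$ and $r$. Using $\star dr=dr+f\,du$ and $\nu-N=2i(\omega-\omega_N)$, we obtain $\Psi\supset\mathcal A\,e^{-N\kappa u}$ with
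\begin{equation}
\mathcal A=\frac{16\pi\mu}{3N(\lambda+3)W_\ell}\,
\Res_{r=1}\Big\{e^{Nu/2}\,U^B\bar X_B\Big[\lambda\,dr+\Big(\lambda f-\frac N2(\lambda r+3)\Big)du\Big]\Big\}\,. \label{eq:Aodd}
\end{equation}
The result is the same on both sides of the cut.

To show that $\mathcal A$ does not vanish, place the orbit in the equatorial plane. Then $U^B\bar X_B=L_zr^{-2}\partial_\theta\bar Y_{\ell m}$. With $b=L_z/E$ and $s=[1-f(E^{-2}+b^2/r^2)]^{1/2}$, the orbit obeys
\begin{equation}
\frac{dv}{dr}=-\frac{E^{-2}+b^2/r^2}{s(1+s)}\,,\qquad\frac{d\phi}{dr}=-\frac{b}{r^2s}\,.
\end{equation}
Its Taylor coefficients at $r=1$ are polynomials in $E^{-2}$ and $b$. Hence
\begin{equation}
\mathcal A=\frac{16\pi\mu L_z}{3N(\lambda+3)W_\ell}\,
\partial_\theta\bar Y_{\ell m}(\pi/2,\phi_0)\,e^{N(v_0/2-1)}\,\mathcal P(E^{-2},b)\,,
\end{equation}
where $\mathcal P$ is a polynomial. Its constant term is found by setting $v=v_0$ and $\phi=\phi_0$. After integrating the $dr$ term by parts and using $du=-2r\,dr/x$, we get
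\begin{equation}
\mathcal P(0,0)=\lambda\Res_{x=0}\frac{e^{-Nx}}{x^{N+1}}\Big[\frac{\lambda}{1+x}+\frac{2}{(1+x)^2}\Big]
=\lambda\sum_{k=0}^N(\lambda+2k+2)\frac{N^{N-k}}{(N-k)!}>0\,.
\end{equation}
Thus, for every $\ell\geq2$ and every $m$ with $\ell+m$ odd, $\mathcal A\neq0$ for all $(E,L_z)$ outside a proper algebraic subset. For example, the $(2,1)$ multipole of a generic plunge contains a term $e^{-8\kappa u}=e^{-2u/M}$ that is fixed by the crossing data.

\section{Conclusion} \label{sec:con}

The poles found by Mino and Brink reach infinity precisely when the radial equation has no logarithmic solution at the horizon and the residue $Q$ is nonzero. Rotation rules this out for $m\neq0$, because it pushes the angular and radial spectra into opposite half-planes. For $m=0$ both spectra are real and are forced to cross, which they do at a dense set of spins. In Schwarzschild the same mechanism operates in the odd-parity sector, at one frequency in each multipole. There is no conflict with causality, since the crossing data are limits of the exterior orbit.

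These results do not make horizon modes a promising observational target. The surviving modes do not oscillate, and they decay faster than the power-law tail. The exceptional spins have measure zero. For the $\ell=m=2$ harmonic of a rotating remnant, our result strengthens the negative conclusion of Refs.~\cite{Kubota,DK} by removing the possibility of special spins with a horizon mode.

Some questions remain open. Our statements concern poles and residues, and we have not studied the convergence of the full time-domain expansion. We have proved that the pole is simple in the odd-parity Schwarzschild case and in the example (\ref{eq:ex}). At the other exceptional spins simplicity is decided by Eq.~(\ref{eq:Wn}); a zero of that expression would raise the order of the pole. Finally, we have not excluded that an ordinary QNM with $m\neq0$ passes through some $\omega_n$ by accident.

\appendix

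\section{Teukolsky source integral} \label{app:teu}

The radial Teukolsky equation for spin weight $-2$ is \cite{Teuk,ST}
\begin{equation}
\Delta^2\big(\Delta^{-1}R'\big)'+\Big[\frac{K^2+2i\Delta'K}{\Delta}-8i\omega r-\lambda\Big]R=-T_{\ell m\omega}\,. \label{eq:teuk}
\end{equation}
Up to a numerical factor, its source is
\begin{align}
T_{\ell m\omega}\propto\int dt\,d\Omega\,e^{i\omega t-im\phi}S\rho^3\Big\{
&2\mathcal L_{-1}\rho^{-4}\mathcal L_0\,\rho^{-2}\bar\rho^{-1}T_{nn}
+\Delta^2\mathcal D\rho^{-4}\mathcal D\,\rho^{-2}\bar\rho\,T_{\bar m\bar m}\notag\\
&+\sqrt2\,\Delta^2\big(\mathcal L_{-1}\rho^{-4}\bar\rho^2\mathcal D+\mathcal D\rho^{-4}\bar\rho^2\mathcal L_{-1}\big)\Sigma^2\Delta^{-1}T_{\bar mn}\Big\}\,.
\end{align}
Here $\mathcal D=\partial_r+iK/\Delta$ and $\mathcal L_s=\partial_\theta+m/\sin\theta-c\sin\theta+s\cot\theta$. Operators act on everything to their right. The amplitude at infinity is proportional to $W^{-1}\int dr\,\Delta^{-2}R^{in}T_{\ell m\omega}$.

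We insert $T^{\alpha\beta}=\mu\int d\tau\,U^\alpha U^\beta\delta^4/(\Sigma\sin\theta)$ and integrate by parts at fixed $t$, where the particle is outside the horizon. The transpose of $\mathcal L_s$ is $-L_{1-s}$, with
\begin{equation}
L_s=\partial_\theta-\frac{m}{\sin\theta}+c\sin\theta+s\cot\theta\,.
\end{equation}
The transpose of $\mathcal D$ is $-e^{\Theta/2}\partial_re^{-\Theta/2}$. Since $e^{i\omega t-im\phi+\Theta/2}=e^{i\omega v-im\tilde\phi}$, we obtain Eq.~(\ref{eq:WI}) with
\begin{align}
\mathcal H[\Phi]=\Big\{&\frac2\rho\Big(\frac{U_n}{\Delta}\Big)^2L_1\rho^{-4}L_2
+\sqrt2\,\Sigma\,\frac{U_n}{\Delta}U_{\bar m}\big(\partial_r\rho^{-4}\bar\rho^2L_2+L_2\rho^{-4}\bar\rho^2\partial_r\big)\notag\\
&+\frac{\bar\rho^2}{\rho}U_{\bar m}^2\,\partial_r\rho^{-4}\partial_r\Big\}\big(\rho^3S\Phi\big)\,. \label{eq:H}
\end{align}

\section{High-energy behavior of the horizon residue} \label{app:Q}

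Let $m=0$ and $a>0$, and suppose that $\det(\lambda-J_n)=0$. Then $\Phi=\Phi^{in}$ is meromorphic at $r_+$, with a pole of order $n-2\geq1$. The residue $Q$ is a real-analytic function on the connected space of crossing data. It is therefore enough to show that it does not vanish identically.

Since $Q$ is homogeneous of degree one in $U$, we may rescale $U$ so that $E=1$ and $U\cdot U=-\epsilon$. Small $\epsilon>0$ describes a massive particle of high energy. Put $z=a\cos\theta_0$ and $\varsigma=a\sin\theta_0$. Choose $U_\theta$ and $L_z$ so that $w=\epsilon z\varsigma\rho$ at the crossing, with $w$ defined in Eq.~(\ref{eq:proj}). At $\epsilon=0$ the orbit is the principal null ray $U=-\partial_r$, on which $v$ and $\theta$ are constant and $w=0$.

The polar geodesic equation can be written
\begin{equation}
\Sigma\dot w=i\cos\theta\Big(aE+\frac{L_z}{\sin^2\theta}\Big)w+\epsilon a^2\cos\theta\sin\theta\,.
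\end{equation}
To first order in $\epsilon$ this is $dw/dr=(\bar\rho-\rho)w-\epsilon z\varsigma\rho\bar\rho$, which is solved by $w=\epsilon z\varsigma\rho$. The normalization of $U$ gives $U_r=\epsilon/2+O(\epsilon^2)$. Hence, uniformly on a small circle around $r_+$,
\begin{equation}
\frac{U_n}{\Delta}=-\frac\epsilon4\rho\bar\rho+O(\epsilon^2)\,,\qquad
U_{\bar m}=\frac{\epsilon}{\sqrt2}z\varsigma\rho^2+O(\epsilon^2)\,.
\end{equation}

Let $S_1=L_2S$. Using $\partial_\theta\rho=-i\varsigma\rho^2$, $\partial_\theta\bar\rho=i\varsigma\bar\rho^2$ and $L_1(\sin\theta\,S)=\sin\theta\,S_1$, the three terms of Eq.~(\ref{eq:H}) are, to leading order, $\epsilon^2$ times
\begin{align}
\mathcal H_1&=\tfrac18\big(\bar\rho^2L_1S_1-2i\varsigma\rho\bar\rho^2S_1\big)\Phi\,,\\
\mathcal H_2&=-\tfrac12z\varsigma\rho\bar\rho^2\big[\Phi'-(\rho+\bar\rho)\Phi\big]S_1-z^2\varsigma^2\rho^2\bar\rho^3\Phi'S\,,\\
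\mathcal H_3&=\tfrac12z^2\varsigma^2\rho^2\bar\rho^2\big(\Phi''-2\rho\Phi'\big)S\,.
\end{align}
Total $r$-derivatives have no residue. Modulo these, $\mathcal H_3$ cancels the last term of $\mathcal H_2$, and the first term of $\mathcal H_2$ becomes $-\frac12z\varsigma\rho\bar\rho^3\Phi S_1$. Since $i+2z\bar\rho=i\bar\rho/\rho$, the sum reduces to $\frac18(\bar\rho^2L_1S_1-2i\varsigma\bar\rho^3S_1)\Phi$. Therefore
\begin{equation}
Q=\frac{\epsilon^2}{8}e^{n\kappa v_0}\big[\Xi\,L_1S_1-S_1\partial_\theta\Xi\big]_{\theta_0}+O(\epsilon^3)\,,\qquad
\Xi(\theta)=\Res_{r=r_+}\frac{\Phi(r)}{(r+ia\cos\theta)^2}\,.
\end{equation}

Because $\Phi$ has a pole, $\Xi$ is a nonconstant polynomial in $(r_++ia\cos\theta)^{-1}$. Suppose the bracket vanished for all $\theta_0$. Then $L_1(S_1/\Xi)=0$, so $e^{-c\cos\theta}\sin\theta\,S_1$ would be a constant multiple of $\Xi$. The first function is entire in $\cos\theta$, while $\Xi$ has a pole, so the constant would be zero. But $S_1=0$ gives $S\propto e^{c\cos\theta}/\sin^2\theta$, which is not a regular harmonic. Hence $Q\neq0$ for some $\theta_0$ and all sufficiently small $\epsilon>0$.

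\section{Properties of the homogeneous solutions} \label{app:hom}

\subsection{Angular eigenvalues} \label{app:ang}

With $\xi=\cos\theta$, the angular Teukolsky equation is $H_TS=\lambda S$, where
\begin{equation}
H_T=-\partial_\xi(1-\xi^2)\partial_\xi+\frac{(m-2\xi)^2}{1-\xi^2}+2+c^2(1-\xi^2)-4c\xi-2mc\,.
\end{equation}
Its relation to Eq.~(\ref{eq:Hang}) is an instance of the hidden parameter symmetry discussed in Refs.~\cite{AGH,Hatsuda,CTC}. We verify it directly, using series of Leaver's type \cite{Leaver}.

For $m\geq0$, let $j_0=\max(m,2)$ and
\begin{equation}
e_j=e^{c\xi}(1+\xi)^{(m+2)/2}(1-\xi)^{|m-2|/2+j-j_0}\quad(j\geq j_0)\,,\qquad
\tilde e_j=e^{c\xi}(1+\xi)^2(1-\xi)^{j-2}\quad(j\geq2)\,.
\end{equation}
With $E_j=j(j+1)-2+2c(2j-3-2m)$, differentiation gives
\begin{align}
H_Te_j&=-2c(j-1)e_{j+1}+E_je_j-2(j-2)(j-m)e_{j-1}\,,\\
H\tilde e_j&=-2c(j+1-m)\tilde e_{j+1}+E_j\tilde e_j-2(j-2)^2\tilde e_{j-1}\,.
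\end{align}
A harmonic that is regular at both poles is a series in the $e_j$ with infinite radius of convergence. The map
\begin{equation}
e_j\mapsto\frac{(j-m)!}{(j-2)!}\,\tilde e_j
\end{equation}
preserves this property.

For $m\leq2$ the map is a bijection of such series, and it intertwines $H_T$ and $H$. The two operators then have the same eigenvalues and Jordan chains. In particular, for $m=0$ and imaginary $c$ the eigenvalues of $H_T$ are real and algebraically simple. Thus $\int S^2d\xi\neq0$, and $\lambda$ and $S$ are analytic in $\omega$ there.

For $m>2$ the map intertwines the operators modulo the span of $\tilde e_2,\dots,\tilde e_{m-1}$, which $H$ preserves. Either $\lambda$ is an eigenvalue of $H$ on that span, or an element of the span can be added to the image of $S$ to make it an eigenfunction. In both cases $\lambda$ is an eigenvalue of $H$.

\subsection{Distribution of the radial eigenvalues} \label{app:count}

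Take $m=0$, and fix $\ell$ and $0<\sigma<1$. Trial functions supported in an arbitrarily small interval around $\xi=0$, together with the lower bound in Eq.~(\ref{eq:bounds}), show by the min-max principle that $\lambda_\ell/|c|^2\to-1$ as $|c|\to\infty$. Hence
\begin{equation}
\lambda_\ell/n^2\to\lambda_*=-\sigma^2\eta/4\,,\qquad\eta=\frac{1-\sigma}{1+\sigma}\,.
\end{equation}
With $y=j/n$, the diagonal and off-diagonal entries of $J_n/n^2$ tend uniformly to
\begin{equation}
\mathsf a(y)=y^2-2\sigma y\,,\qquad \mathsf b(y)=\sigma y\sqrt{(1+\eta)(1-y)}\,.
\end{equation}
We use the standard moment argument for such matrices \cite{KMS,KVA}. Expanding the trace over closed paths gives
\begin{equation}
\frac1n\,\mathrm{tr}\,(J_n/n^2)^k\to\frac1\pi\int_0^1dy\int_0^\pi d\alpha\,(\mathsf a+2\mathsf b\cos\alpha)^k\,.
\end{equation}
The spectra are uniformly bounded and the limiting distribution has no atoms. This proves Eq.~(\ref{eq:F}) with
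\begin{equation}
F(\sigma)=\frac1\pi\int_0^1dy\,\arccos g\,,\qquad g=\frac{\lambda_*-\mathsf a}{2\mathsf b}\,,
\end{equation}
where $\arccos g$ means $\pi$ for $g<-1$ and $0$ for $g>1$.

The points where $|g|=1$ are roots of
\begin{equation}
(\lambda_*-\mathsf a)^2-4\mathsf b^2
=\sigma^4\Big[\hat y^4-4\eta\hat y^3-\frac72\eta\hat y^2-\eta\hat y+\frac{\eta^2}{16}\Big]\,,\qquad\hat y=y/\sigma\,.
\end{equation}
By Descartes' rule this has at most two positive roots, counted with multiplicity. It is positive at $y=0$, negative at $\hat y=1-\sqrt{1-\eta/4}$, and nonnegative at $y=1$. There are thus two simple roots $0<y_1<y_2\leq1$, and $0<F<1$. The equality $y_2=1$ holds only if $\sigma^3+7\sigma^2+4\sigma=4$, which has one solution $\sigma_*$ in $(0,1)$.

On each side of $\sigma_*$, the function $F$ is real analytic. Indeed, the roots are analytic in $\sigma$, and the integrand is constant on $(0,y_1)$ and on $(y_2,1)$. Between the roots, put $y=y_1+(y_2-y_1)\sin^2\alpha$. Then $\sqrt{1-g^2}$ is $\sin\alpha\cos\alpha$ times a positive analytic function, so the integrand is analytic in $\alpha$ and $\sigma$.

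As $\sigma\to0$ we have $g\to-\infty$ pointwise, so $F\to1$. As $\sigma\to1$ we have $g\to(2-y)/(2\sqrt{1-y})\geq1$, so $F\to0$. Since $0<F<1$, it is nonconstant on each side of $\sigma_*$. By analyticity it is nonconstant on every interval.

\subsection{Wronskians} \label{app:W}

We first treat the example (\ref{eq:ex}), where $0.22<\sigma<0.24$ and $\lambda>3.85$ is the larger eigenvalue of $J_4$. Let $\nu$ vary through real values at fixed spin, so that $pr_+=\nu\sigma$. Equation (\ref{eq:rec}) gives
\begin{equation}
2d^2(\nu-3)(\nu-4)A_2=[\lambda-D(2-\nu)][\lambda-D(3-\nu)]-pd(\nu+1)(\nu-3)\,.
\end{equation}
At $\nu=4$ both brackets are positive. Both decrease with $\nu$, because $\lambda$ decreases and the derivatives of the two $D$'s are $7-15\sigma$ and $5-13\sigma$. The subtracted term increases. Hence $A_2<0$ in the limit $\nu\to4$. Also $A_1=-[\lambda-D(-2)]/d<0$.

The matrix $\lambda-J_c$ has a positive diagonal, since $\lambda>12\sigma$, and the products of its opposite off-diagonal entries are negative. All its principal minors are therefore positive. In particular no cubic solves Eq.~(\ref{eq:rad}), so $h_{-2}\neq0$. The nonnegative powers in Eq.~(\ref{eq:rad}) give $h_0=-4p\,h_{-1}[(\lambda-J_c)^{-1}]_{00}$. Since $h_{-1}=A_1h_{-2}$, we find $h_0/h_{-2}>0>A_2$. Equation (\ref{eq:Wn}) then gives $W(\omega_4)\neq0$.

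We next derive Eq.~(\ref{eq:Wl}). Let $\Upsilon=e^{-i\omega r^*}\psi^{up}$. For $\re\nu<0$, the Wronskian of $e^{-i\omega r^*}\chi_0$ with $\psi^{up}$ tends to $\nu\lambda$ at infinity and to $(\lambda+3)W_\ell$ at the horizon. Its derivative follows from Eq.~(\ref{eq:chi0}), so
\begin{equation}
(\lambda+3)W_\ell(\omega)=\nu\lambda+3(\nu-N)\int_1^\infty\frac{\Upsilon\,dr}{r^2}\,.
\end{equation}
We continue this identity to $\nu=N$. Near the horizon, $\Upsilon=x^{-\nu}\Upsilon_1+\Upsilon_2$, where $\Upsilon_{1,2}$ are analytic in $x$ and in $\nu$ near $N$, because $\chi^{in}$ has no pole. The pole of the integral then gives
\begin{equation}
(\lambda+3)W_\ell=N\lambda-3\Res_{r=1}\big(\Upsilon/r^2\big)\,. \label{eq:Wres}
\end{equation}

At $\nu=N$, reduction of order gives
\begin{equation}
\Upsilon=N\lambda\,\chi_0\,\frac{e^{-Nr}}{(r-1)^N}\int_{-\infty}^re^{Ny}(y-1)^{N-1}\frac{y^3\,dy}{(\lambda y+3)^2}\,.
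\end{equation}
The integral is elementary, because
\begin{equation}
\frac{y^3}{(\lambda y+3)^2}=(y-1)\gamma'+Ny\gamma+\frac{3}{\lambda^2(\lambda+3)}\,,\qquad
\gamma=\frac1{N\lambda^2}-\frac{27}{\lambda^3(\lambda+3)(\lambda y+3)}\,,
\end{equation}
and the first two terms integrate to $e^{Ny}(y-1)^N\gamma$. Thus $\Upsilon$ is rational, has poles only at $r=0$ and $r=1$, and tends to $1$ at infinity. It is the outgoing solution on both sides of the cut.

Using $N\int_0^\infty e^{-Ny}(1+y)^{N-1}dy=\vartheta$, the expansion at $r=0$ is
\begin{equation}
\Upsilon=-\frac{2\lambda+3+3\vartheta}{\lambda(\lambda+3)}\Big[\frac3r+\lambda+\frac{3N}{2}r+O(r^2)\Big]\,.
\end{equation}
The residues of $\Upsilon/r^2$ at $0$ and $1$ add to zero, so Eq.~(\ref{eq:Wres}) yields Eq.~(\ref{eq:Wl}). For $\ell=2$ we have $\vartheta=425331/131072$, which gives the value quoted in Sec.~\ref{sec:schw}. For $\ell\geq3$ we have $\lambda\geq10$ and $\vartheta\leq N$, so the numerator in Eq.~(\ref{eq:Wl}) is at least $2\lambda^3-3\lambda^2-36\lambda-27>0$.

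\end{document}
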